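\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\stab}{\operatorname{st}}

\begin{document}

\title[Periodic diffeomorphisms isotopic to the identity]{Periodic diffeomorphisms isotopic to the identity on stabilized K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that $K3\#(S^2\times S^2)$, which carries no smooth circle action, has a diffeomorphism of order three that is smoothly isotopic to the identity.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem on transformation groups is to decide when a finite symmetry of a closed manifold $M$ comes from a continuous one. An element of a circle action lies in the identity component $\Diff_0(M)$ of the diffeomorphism group. Conversely, if $\Diff_0(M)$ has torsion, must $M$ admit a non-trivial circle action?

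For orientable surfaces the answer is yes, by a theorem of Hurwitz. Tollefson \cite{T} proved a result of the same kind for a class of free actions on irreducible 3-manifolds. In dimension four the relation between cyclic actions and circle actions has been studied by Chen \cite{Ch} (for a survey see \cite{Ed}). Here the natural test cases are the spin manifolds of non-zero signature, which have no circle action by Atiyah and Hirzebruch \cite{AH}. If such a manifold is simply connected, then by Matumoto \cite{Ma} and Ruberman \cite{Ru} every involution acts non-trivially on homology. So $\Diff_0(M)$ has no element of order two, and the first case to examine is order three. Our main result is

\begin{theorem}\label{t.main}
For all $a,b\ge1$ the connected sum of $a$ copies of $K3$ and $b$ copies of $S^2\times S^2$, with its standard smooth structure, has a diffeomorphism of order three which is smoothly isotopic to the identity.
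\end{theorem}

Thus the answer is negative for simply connected 4-manifolds. We know of no earlier such example.

The question has a counterpart in complex geometry, due to Catanese (see \cite{Ca, CL}).

\begin{definition}
A compact complex manifold is {\bf rigidified} if the identity is its only automorphism which is smoothly isotopic to the identity.
\end{definition}

The usual way to show that a surface is rigidified is to look at the action on cohomology. For elliptic surfaces, Catanese, Liu and Sch\"utt \cite{CLS} found that rational cohomology does not suffice:

\begin{theorem}
For $p=2,3,5$ and every $n\ge2$ there is a properly elliptic surface with $\chi(\mathcal O)=n$ having an automorphism of order $p$ which acts trivially on rational cohomology.
\end{theorem}

Their automorphisms are translations by torsion sections, and their surfaces come from logarithmic transformations at reducible fibres. We use an instance of this construction with a single multiple fibre, and we deduce theorem \ref{t.main} from

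\begin{theorem}\label{t.ell}
For every $n\ge2$ there is a simply connected minimal properly elliptic surface $X$ with $\chi(\mathcal O_X)=n$ having an automorphism $\sigma$ of order three which becomes smoothly isotopic to the identity after one connected sum with $S^2\times S^2$.
\end{theorem}

By Kreck, Quinn and Gabai \cite{Kr, Q, Ga}, a homologically trivial diffeomorphism of a closed simply connected 4-manifold becomes isotopic to the identity after some number of such sums. Their results do not bound this number, and one sum is not enough in general, as Lin \cite{Li} showed for the neck twist of $K3\#K3$. Our proof does not use them.

Section \ref{s.pre} contains the facts we need on Dehn twists. The main one follows from a theorem of Auckly, Kim, Melvin, Ruberman and Schwartz \cite{AKMRS}: after one stabilization, the twist about a sphere with simply connected complement depends only on its homology class. In section \ref{s.tr} we write the translations of a rational elliptic surface as products of twists. The surface $X$ is constructed in section \ref{s.X}. In section \ref{s.fac} we factor $\sigma$ into twists whose classes all lie in a negative semidefinite lattice. These classes form $n$ extended affine root systems of type $E_8$, and in section \ref{s.weyl} theorems of Krylyuk and Ebeling force the stabilized class of $\sigma$ to have order at most two. Since $\sigma$ has order three, this class is trivial. Connected sums are treated in section \ref{s.sum}.

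One may ask whether the stabilization can be avoided. We do not decide whether $X$ itself is rigidified, and our method says nothing about torsion in $\Diff_0(K3)$.

\subsection*{Notation}
Diffeomorphisms and isotopies are smooth, and diffeomorphisms preserve the orientation. Isotopy is denoted by $\simeq$. Homology has integer coefficients unless otherwise stated, and the intersection product of $\alpha$ and $\beta$ is written $\alpha\beta$. A root is a class $\delta$ with $\delta^2=-2$, and $s_\delta(x)=x+(x\delta)\delta$ is its reflection. The lattice $E_8$ is negative definite. We write $E(n)$ for the 4-manifold underlying a simply connected relatively minimal elliptic surface with a section and $\chi(\mathcal O)=n$, and $E(n)_3$ for its logarithmic transform of multiplicity three. Finally $\zeta=e^{2\pi i/3}$.

\section{Preliminary results}\label{s.pre}

Let $X$ be a closed oriented simply connected 4-manifold and set
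\[
H=H_2(X),\qquad \Gamma=\pi_0\Diff(X\#(S^2\times S^2)).
\]
A diffeomorphism of $X$ can be isotoped to be the identity on a ball, and then extended by the identity over $S^2\times S^2$. The first step is unique up to the twist along the boundary of the ball. This twist is trivial in $\Gamma$, since it is undone by the circle action rotating one factor of $S^2\times S^2$. We therefore have a homomorphism
\[
\stab:\pi_0\Diff(X)\longrightarrow\Gamma.
\]

An embedded sphere $C$ with $C^2=-2$ determines a Dehn twist $T_C$, supported near $C$. It acts on $H$ as $s_{[C]}$, it satisfies $T_C^2\simeq{\rm id}$, and its isotopy class depends only on that of $C$ (see \cite{Se}).

\begin{definition}
An embedded sphere $C\subset X$ is {\bf good} if $C^2=-2$ and $X\setminus C$ is simply connected. We denote by $\Delta\subset H$ the set of classes of good spheres.
\end{definition}

A sphere of square $-2$ which meets another sphere transversally in exactly one point is good, because its meridian bounds a disc in the complement. The set $\Delta$ is invariant under diffeomorphisms, hence under $s_\delta$ for $\delta\in\Delta$.

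\begin{lemma}\label{l.rel}
For a good sphere $C$ the element $r_\delta:=\stab(T_C)$ depends only on $\delta=[C]$. Moreover
\begin{equation}\label{e.rel}
r_\delta^2=1,\qquad r_\delta r_\gamma r_\delta=r_{s_\delta(\gamma)}\qquad(\delta,\gamma\in\Delta).
\end{equation}
\end{lemma}

\begin{proof}
We need, and prove, the lemma only when the signature of $X$ is divisible by 8; this is assumed from now on. Then no root is characteristic. By \cite{AKMRS}, two spheres with simply connected complements in the same non-characteristic class are isotopic in $X\#(S^2\times S^2)$, the sum being taken away from both. This gives the first assertion. The relations follow from $T_C^2\simeq{\rm id}$ and $gT_Cg^{-1}\simeq T_{g(C)}$.
\end{proof}

Let $W\subset\Gamma$ be the group generated by the elements $r_\delta$. It acts on $H$, and \eqref{e.rel} gives
\begin{equation}\label{e.conj}
wr_\delta w^{-1}=r_{w(\delta)}\qquad(w\in W,\ \delta\in\Delta).
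\end{equation}
In particular an element of $W$ which acts trivially on $H$ is central in $W$.

Twists will arise from the following standard description of the limit of a family of automorphisms.

\begin{lemma}\label{l.flop}
Let $\mathcal Y\to B$ be a smooth proper family of surfaces $Y_s$ over a disc. Let $\pi:\mathcal Y\to\mathcal T$ be a projective morphism over $B$, such that $K_{\mathcal Y}$ has degree zero on all contracted curves. Let $g$ be a bimeromorphic self-map of $\mathcal Y$ over $B$ which covers an automorphism of $\mathcal T$, is biholomorphic over $B\setminus\{0\}$, and induces an automorphism $g_s$ of every fibre. Identify the fibres by a smooth trivialization. Then for small $s\ne0$
\[
g_s\simeq g_0T_{C_1}\cdots T_{C_k},
\]
where the $C_j$ are $(-2)$-curves of $Y_0$ contracted by $\pi$. Outside a neighbourhood of the contracted $(-2)$-curves, the isotopy is given by the family $g$ itself.
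\end{lemma}

\begin{proof}
By \cite[Theorem 4.9]{Ko}, $g$ is a composition of flops over $\mathcal T$ followed by an isomorphism. In a smooth family of surfaces these flops are the elementary modifications of Burns and Rapoport \cite{BR} along $(-2)$-curves $C$ of the central fibre. Such a modification produces a smooth family with the same fibres. Near $C$ it is pulled back from the passage between the two small resolutions of $xy=z^2-s^2$. The two resolutions give two identifications of the central fibre with a nearby one, and these differ by $T_C$ (see \cite{At, Se}). After all the modifications $g$ is a smooth family of diffeomorphisms over the whole disc, which is the required isotopy.
\end{proof}

\section{Translations of rational elliptic surfaces}\label{s.tr}

Let $f:J\to\mathbb P^1$ be a relatively minimal rational elliptic surface with a section, and let $F$ be a smooth fibre. A divisor class $\alpha$ with $\alpha F=0$ defines an automorphism $t_\alpha$ of $J$, which is a translation on each smooth fibre.

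Choose a logarithm $\ell$ of $\alpha|_F$ in the Lie algebra of ${\rm Pic}^0(F)$. It extends to the nearby fibres. Multiplying it by a cut-off function on the base, we change $t_\alpha$ into a diffeomorphism $t_{\alpha,\ell}$ with compact support in $J\setminus F$. Smooth translations of this kind are studied by Farb and Looijenga \cite{FL} for fibrations with irreducible nodal fibres. We have to allow reducible fibres.

\begin{prop}\label{p.tr}
Assume that every reducible fibre of $J$ has at least three components. Then, for a suitable $\ell$, the map $t_{\alpha,\ell}$ is isotopic with compact support to a product of Dehn twists. Each of the spheres involved meets another sphere of $J\setminus F$ transversally in one point.
\end{prop}

\begin{proof}
Write $F=\mathbb C/\Lambda$ as a plane cubic with a flex at the origin, in such a way that $J$ is the blow-up of $\mathbb P^2$ at nine, possibly infinitely near, points of $F$. Their sum is zero, so they lift to a point $z^*$ of
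\[
V=\{z\in\mathbb C^9: z_1+\dots+z_9=0\}.
\]
Blowing up successively the points $z_i$ on the strict transform of $F$, we obtain a smooth family of rational elliptic surfaces $J_z$, $z\in V$. All of them have $F$ as a fibre, and $J_{z^*}=J$.

The class $\alpha$ extends to the family. If its coefficients at the exceptional classes are $m_1,\dots,m_9$, then $\ell(z)=\sum m_iz_i$ is a logarithm of $\alpha|_F$ on $J_z$. Let $\varphi_z=t_{\alpha,\ell(z)}$.

The surface $J_0$ comes from the pencil spanned by $F$ and three times its flex tangent. It has a fibre of type $II^*$ and trivial Mordell--Weil group. As $\ell(0)=0$, we find $\varphi_0={\rm id}$.

The surfaces without reducible fibres form a dense connected open set $V^\circ\subset V$, the complement of a locally finite union of hyperplanes. Over $V^\circ$ the maps $\varphi_z$ vary smoothly. Choose small holomorphic discs centred at $0$ and at $z^*$ whose other points lie in $V^\circ$, and join them by a path in $V^\circ$. Trivialize the pairs $(J_z,F)$ along the resulting path from $0$ to $z^*$.

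Over each disc $B$ we apply lemma \ref{l.flop} to $t_\alpha$, with $\mathcal T=\mathbb P^1\times B$. The cut-off takes place near $F$, away from the $(-2)$-curves, so the conclusion also holds for $\varphi_z$, with compact supports. Hence $\varphi_{z^*}$ differs from $\varphi_0$ by twists about components of reducible fibres of $J_0$ and of $J_{z^*}$. Each such component meets a neighbouring one transversally in one point.
\end{proof}

\section{The surface $X$ and its automorphism}\label{s.X}

Fix $n\ge2$. For small $\varepsilon\in\mathbb C$, let $J_\varepsilon$ now denote the rational elliptic surface over the $u$-line given by
\begin{equation}\label{e.W}
y^2+(u+1)xy+(u-\varepsilon)^3y=x^3.
\end{equation}
The discriminant is $(u-\varepsilon)^9\big((u+1)^3-27(u-\varepsilon)^3\big)$. So the singular fibres are an $I_9$ over $u=\varepsilon$ and three $I_1$ over
\[
u=\frac{1+3\omega\varepsilon}{3\omega-1},\qquad\omega^3=1.
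\]
These three points lie outside the disc $|u|\le1/4$ and off the negative real axis. The surfaces $J_\varepsilon$ form a smooth family.

The section $\tau=(0,0)$ has order three and does not meet the identity component of the $I_9$. Thus translation by $\tau$ rotates this cycle by three steps, and it acts freely over $|u|<1/4$.

Let $S_\varepsilon$ be the pull-back of $J_\varepsilon$ by $u=w^n$. We perform Kodaira's logarithmic transformation at $w=0$, for all $\varepsilon$ at once. Set
\[
U_\varepsilon=\{(z,t)\in J_\varepsilon\times\mathbb C: u(z)=t^{3n},\ |t^{3n}|<1/4\},
\qquad\rho(z,t)=(z+\tau,\zeta t).
\]
Over $|u|<1/4$ the smooth fibres are $\mathbb C^*/h^{3\mathbb Z}$, where $h$ is $(u-\varepsilon)^3$ times a unit. Changing the sign of $\tau$ if necessary, $\tau$ is the class of $h$. On the annulus $1/8<|u|<1/4$ we have $\log h=9n\log t+\psi(u,\varepsilon)$ with $\psi$ single-valued. Put
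\[
\lambda(t)=\exp\Big(\frac3{2\pi i}\Big(\frac{9n}2(\log t)^2+\psi\log t\Big)-\frac{9n}2\log t\Big).
\]
Adding $2\pi i/3$ to $\log t$ multiplies $\lambda$ by $h$. So $\lambda$ is a well-defined section over the $t$-annulus, and in additive notation $\lambda(\zeta t)=\lambda(t)+\tau$.

The map $(z,t)\mapsto(z-\lambda(t),\,w=t^3)$ therefore glues $U_\varepsilon/\langle\rho\rangle$ to the part of $S_\varepsilon$ over $|u|>1/8$. Call the resulting surface $X_\varepsilon$. Translation by $\tau$ gives an automorphism $\sigma_\varepsilon$ of $X_\varepsilon$ of order three. On $U_\varepsilon/\langle\rho\rangle$ it is induced by $(z,t)\mapsto(z,\zeta^{-1}t)$.

The nine nodes of the $I_9$ form three orbits under $\tau$. They give three charts of the family, in which $X_\varepsilon$ and $\sigma_\varepsilon$ are
\begin{equation}\label{e.loc}
\xi\eta=t^{3n}-\varepsilon,\qquad\sigma_\varepsilon(\xi,\eta,t)=(\xi,\eta,\zeta^{-1}t).
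\end{equation}
For $\varepsilon\ne0$ the surface $X_\varepsilon$ is smooth. Its only multiple fibre is $3F_0$, over $w=0$, with $F_0$ smooth. The surface $X_0$ has three singular points, of type $A_{3n-1}$.

We define $X$ to be the minimal resolution of $X_0$, and $\sigma$ to be the lift of $\sigma_0$. After the base change $\varepsilon=s^{3n}$ the family has a simultaneous resolution with central fibre $X$. So $X$ is diffeomorphic to $X_\varepsilon$, that is to $E(n)_3$. It is a simply connected minimal properly elliptic surface, with Euler number $12n$ and signature $-8n$ (see \cite{FM}).

\begin{lemma}\label{l.triv}
The automorphism $\sigma$ fixes pointwise $3n$ smooth rational curves, and it acts trivially on $H=H_2(X)$.
\end{lemma}

\begin{proof}
Outside the multiple fibre, the fixed points are the nodes of the $3n$ fibres of type $I_1$.

The reduced multiple fibre of $X$ is a cycle of $9n$ curves. Three of them come from the curve $t=0$ of $X_0$ and are pointwise fixed. The $k$-th exceptional curve over a point $\xi\eta=t^{3n}$ has coordinate $\xi/t^k$, so it is invariant, and it is pointwise fixed exactly when $3\mid k$. Hence the cycle contains $3n$ fixed curves and $3n$ isolated fixed points.

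The fixed locus thus has Euler number $3n+6n+3n=12n$. By the Lefschetz formula the trace of $\sigma$ on $H$ equals the rank of $H$. Since $\sigma$ has finite order and $H$ is free, the action is trivial.
\end{proof}

\section{A factorization of $\sigma$}\label{s.fac}

From now on $\varepsilon>0$ is small and we identify $X$ with $X_\varepsilon$ smoothly. Over the affine line $w\ne0$ the fibration of $X_\varepsilon$ has no multiple fibres, and so it has a holomorphic section (see \cite[Chapter I]{FM}). Hence $X_\varepsilon$ and $S_\varepsilon$ are isomorphic over this line, compatibly with translations.

Let $\nu$ be a thin closed disc around the arc $[-\infty,0]$ of the $u$-line, containing no critical value. Let $A$ be the part of $J_\varepsilon$ over the closure of the complement of $\nu$; it is simply connected. The preimage $P$ of $\nu$ in the $w$-line is a sphere with $n$ discs $D_1,\dots,D_n$ removed, one in each of the sectors cut out by the rays over $[-\infty,0]$. Accordingly
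\[
X=N\cup A_1\cup\dots\cup A_n,
\]
where $N$ lies over $P$ and contains $F_0$, and each $A_i$ is a copy of $A$.

The complement of the zero section in $A$ is a Milnor fibre of $x^3+y^2+z^6$, so it contains an $E_8$ plumbing of spheres. Let $L_i\cong E_8$ be the sublattice of $H$ spanned by the copy of this plumbing in $A_i$. All roots of $L_i$ belong to $\Delta$, since they form a single orbit under its Weyl group. Let $I\subset H$ be the primitive closure of the image of $H_2(N)$.

\begin{lemma}\label{l.I}
The lattice $I$ is isotropic of rank $2n-1$, and
\[
I^\perp=I\oplus L_1\oplus\dots\oplus L_n.
\]
For any $i$, the space $I\otimes\mathbb Q$ is spanned by the class of a general fibre and by tori lying over the circles $\partial D_j$, $j\ne i$.
\end{lemma}

\begin{proof}
Fibrewise translations give a locally free action of $T^2$ on $N$, with quotient $P$. As $P$ has boundary, $N$ has the rational homology of $T^2\times P$. So $H_2(N,\mathbb Q)$ has a basis consisting of a fibre and of two tori over each of any $n-1$ boundary circles. All these classes come from $\partial N$, so $I$ is isotropic.

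Since $H_3(X,N)=\bigoplus H^1(A_i)=0$, the group $H_2(N)$ injects in $H$. Hence $I$ has rank $2n-1$, and $I^\perp/I$ has rank $12n-2-2(2n-1)=8n$. The lattice $\bigoplus L_i$ is unimodular of rank $8n$ and lies in $I^\perp$, which gives the decomposition.
\end{proof}

Every root of $I^\perp$ therefore lies in one of the lattices $L_i\oplus I$. Set
\[
R_i=\Delta\cap(L_i\oplus I),\qquad W_i=\langle r_\delta:\delta\in R_i\rangle\subset W.
\]
For $i\ne j$ the sets $R_i$ and $R_j$ are orthogonal. So $W_i$ and $W_j$ commute, by \eqref{e.rel}.

\begin{prop}\label{p.fac}
We have $\stab(\sigma)\in W_1\cdots W_n$.
\end{prop}

\begin{proof}
We first treat $\sigma_\varepsilon$. Apply proposition \ref{p.tr} to translation by $\tau$ on $J_\varepsilon$ and to the fibre over $u=0$. The logarithm $\ell$ of $\tau$ extends over $\nu$, and we pull it back to $P$. Translations by real multiples of $\ell$ are diffeomorphisms of $N$, the multiple fibre included. Cutting off $\ell$ therefore isotopes $\sigma_\varepsilon$ to a map which is the identity on $N$ and is a copy of the map of proposition \ref{p.tr} on each $A_i$.

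So $\sigma_\varepsilon$ is isotopic to a product of twists about good spheres contained in the pieces $A_i$. Their classes lie in $I^\perp$, whence $\stab(\sigma_\varepsilon)\in W_1\cdots W_n$.

Now apply lemma \ref{l.flop} to the simultaneous resolution, with $\mathcal T$ the total space of the singular family. We obtain
\[
\stab(\sigma_\varepsilon)=\stab(\sigma)\,v,
\]
where $v$ lies in the group $G$ generated by the elements $r_\delta$ attached to the exceptional curves of $X\to X_0$. These curves are good. By \eqref{e.rel} the generators of $G$ satisfy the Coxeter relations of three copies of $A_{3n-1}$. Hence $G$ is the Weyl group $(\mathfrak S_{3n})^3$, and it acts faithfully on the span of the exceptional curves. By lemma \ref{l.triv}, $v$ acts on this span as $\sigma_\varepsilon$ does.

In each chart \eqref{e.loc} the roots of $A_{3n-1}$ are the classes $e_c-e_{c'}$, where $c\ne c'$ are solutions of $t^{3n}=\varepsilon$. Such a class is represented by the union of the circles $|\xi|=|\eta|$ over an arc from $c$ to $c'$. The map $\sigma_\varepsilon$ acts through the permutation $c\mapsto\zeta^{-1}c$. Therefore $v$ is a product of elements $r_{e_c-e_{c'}}$ with $c^3={c'}^3$.

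For such a pair take the arc $[c,0]\cup[0,c']$. Its image in the $w$-line is the segment $[0,c^3]$, which runs in a single sector, say the $i$-th. The corresponding sphere misses a general fibre and the tori over $\partial D_j$, $j\ne i$. By lemma \ref{l.I} its class lies in $I^\perp$. Thus $v\in W_1\cdots W_n$, and the proposition follows.
\end{proof}

\section{Extended affine root systems}\label{s.weyl}

\begin{lemma}\label{l.faith}
The group $W_1$ acts faithfully on $H$.
\end{lemma}

\begin{proof}
For a root $\alpha$ of $L_1$ let $I'=\{\theta\in I:\alpha+\theta\in\Delta\}$. The Weyl group of $L_1$ fixes $I$ and is transitive on the roots of $L_1$, so $I'$ does not depend on $\alpha$. It contains $0$ and is symmetric. If $\alpha,\beta$ are roots of $L_1$ with $\alpha\beta=1$, then
\[
s_{\alpha+\theta}(\beta+\theta')=\alpha+\beta+\theta+\theta'.
\]
So $I'$ is a subgroup, and $R_1$ is the set of all $\alpha+\theta$ with $\alpha$ a root of $L_1$ and $\theta\in I'$. These are the non-isotropic roots of an extended affine root system of type $E_8$.

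The Weyl group of this system is by definition the group generated by the reflections $s_\delta$, $\delta\in R_1$, on the non-degenerate space $(L_1\oplus I'\oplus{I'}^*)\otimes\mathbb R$, where ${I'}^*$ is an isotropic lattice dual to $I'$. Krylyuk's theorem \cite{Ky} (see also \cite{AS}) states that, for a simply laced extended affine root system of rank greater than one, the relations \eqref{e.rel} give a presentation of this group. Since $H$ is non-degenerate, $H\otimes\mathbb R$ contains such a space. Hence a word in the generators of $W_1$ which acts trivially on $H$ is a consequence of \eqref{e.rel}, and so is trivial in $W_1$.
\end{proof}

\begin{lemma}\label{l.swap}
For $i=2,\dots,n$ there is $g_i\in W$ which fixes $I$ pointwise and exchanges $L_1$ and $L_i$, and whose square acts trivially on $I^\perp$.
\end{lemma}

\begin{proof}
Let $M\subset X$ be the part over $w\ne0$, with the zero section removed. Setting $z=1/w$ and rescaling $x,y$ in \eqref{e.W}, we see that $M$ is the minimal resolution of the rational double points of
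\[
y^2+(1+z^n)xy+(1-\varepsilon z^n)^3y=x^3.
\]
Give $x,y,z$ the weights $2n,3n,1$. The part of top weight has an isolated singularity, because the fibre of $J_\varepsilon$ over $u=0$ is smooth. So $M$ is diffeomorphic to the Milnor fibre of $x^3+y^2+z^{6n}$.

Its vanishing classes form a single orbit under the monodromy group, which is realized by compactly supported diffeomorphisms. One of them belongs to an $A_2$ configuration of spheres. Hence all their images in $H$ belong to $\Delta$.

For $n\ge2$ this singularity is neither simple, simple elliptic nor hyperbolic. By Ebeling's theorem \cite{Eb}, its monodromy group consists of all isometries of $H_2(M)$ which have real spinor norm one and act trivially on the cokernel of $H_2(M)\to H_2(M)^*$. Here reflections in vectors of negative square have spinor norm one.

The lattice $L_1\oplus L_i$ is a unimodular orthogonal summand of $H_2(M)$. Consider the involution which exchanges $L_1$ and $L_i$ and is the identity on their orthogonal complement. It acts trivially on the cokernel, and over $\mathbb R$ it is a product of eight reflections in vectors of negative square. So it is a product of reflections in vanishing classes. Let $g_i\in W$ be the corresponding product of elements $r_\delta$.

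Then $g_i$ fixes the other lattices $L_j$. It fixes the tori over the circles $\partial D_j$, which can be chosen in $M$. It also fixes the class of a fibre, since this is $3[F_0]$ and is orthogonal to $H_2(M)$. The assertions now follow from lemma \ref{l.I}.
\end{proof}

\begin{prop}\label{p.two}
If $w\in W_1\cdots W_n$ acts trivially on $H$, then $w^2=1$.
\end{prop}

\begin{proof}
Write $w=w_1\cdots w_n$ with $w_i\in W_i$. The element $w_i$ fixes $I$ and every $L_j$ with $j\ne i$. As $w$ is trivial on $L_i$, so is $w_i$. Hence each $w_i$ acts trivially on $I^\perp$, and therefore acts on $H$ as
\[
x\longmapsto x+\Omega_i(x),\qquad\Omega_i:H/I^\perp=I^*\longrightarrow I.
\]

For $i\ge2$ put $v_i=g_i^{-1}w_ig_i$, which lies in $W_1$ by \eqref{e.conj}. Since $g_i$ is the identity on $I$, it is the identity on $I^*$. So $v_i$ and $w_i$ have the same action on $H$, and $c_i=w_iv_i^{-1}$ is central in $W$.

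On the other hand $g_i^2$ fixes $R_i$ pointwise, so it commutes with $w_i$ by \eqref{e.conj}. Thus
\[
c_i=g_i^{-1}c_ig_i=v_iw_i^{-1}=c_i^{-1}.
\]
We now have $w=(c_2\cdots c_n)(w_1v_2\cdots v_n)$. The second factor lies in $W_1$ and acts trivially on $H$, so it is trivial by lemma \ref{l.faith}. Therefore $w$ is a product of commuting elements of order at most two.
\end{proof}

\begin{proof}[Proof of theorem \ref{t.ell}]
Lemma \ref{l.triv} and propositions \ref{p.fac} and \ref{p.two} give $\stab(\sigma)^2=1$. Since $\sigma^3={\rm id}$, we conclude that $\stab(\sigma)=1$.
\end{proof}

\section{Connected sums}\label{s.sum}

We now take $n=2$, so that $X$ is diffeomorphic to $E(2)_3$. This manifold and $K3=E(2)$ are simply connected and spin. They are related by one integral logarithmic transformation, along a torus with simply connected complement. By \cite{Go} (see also \cite{BS}) we have
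\begin{equation}\label{e.dis}
X\#(S^2\times S^2)\cong K3\#(S^2\times S^2).
\end{equation}

Let the circle act on $S^2\times S^2$ by rotating one factor. Let $Q$ be the equivariant connected sum of $b$ copies, taken at fixed points. Near a fixed point, $\zeta\in S^1$ acts on $Q$ as the rotation of order three about a plane. By lemma \ref{l.triv}, $\sigma$ has fixed curves, along which it has the same local form.

We can thus attach copies $X_1,\dots,X_a$ of $X$ equivariantly at $a$ fixed points of $Q$. We obtain a diffeomorphism $\hat\sigma$ of order three of
\[
Z=Q\#X_1\#\cdots\#X_a.
\]

\begin{prop}\label{p.sum}
The diffeomorphism $\hat\sigma$ is isotopic to the identity.
\end{prop}

\begin{proof}
Rotate $Q$ back by the circle action, damping the rotation along the necks. This isotopes $\hat\sigma$ to a product $f_1\cdots f_a$, where $f_j$ is supported in the punctured copy of $X_j$ and represents the class of $\sigma$ on $X_j$. The maps $f_j$ commute, since their supports are disjoint.

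By theorem \ref{t.ell}, $f_j$ is isotopic to the identity on $X_j\#(S^2\times S^2)$. On the complement of a ball in this manifold it is therefore isotopic, relative to the boundary, either to the identity or to the boundary twist. The latter has order at most two. Since $b\ge1$, this punctured manifold is contained in $Z$, so $f_j^2\simeq{\rm id}$ on $Z$.

Hence $\hat\sigma^2\simeq{\rm id}$, and $\hat\sigma=\hat\sigma^4\simeq{\rm id}$.
\end{proof}

Applying \eqref{e.dis} to one summand $X_j$ at a time, we see that $Z$ is the connected sum of $a$ copies of $K3$ and $b$ copies of $S^2\times S^2$. Together with proposition \ref{p.sum}, this proves theorem \ref{t.main}.

\end{document}
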